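# The Computational Complexity of Eilenberg–Montgomery Fixed Points and Games with Acyclic Best Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadimitriou, Vlatakis-Gkaragkounis and Zampetakis proved that finding an approximate Kakutani fixed point of a Lipschitz correspondence with convex values is PPAD-complete. Existence does not need convexity: by the Eilenberg–Montgomery theorem, acyclic values suffice. We give a computational formulation of this stronger theorem and show that its complexity depends on the coefficients of the homology.

1. **Integer coefficients.** The problem is PPAD-complete, with the dimension as part of the input and with no convexity or Lipschitz assumption. This contains the theorem for Kakutani fixed points. It also yields PPAD membership for Lipschitz correspondences with non-convex polyhedral values in fixed dimension, and for many-player games with acyclic best responses.
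2. **Field coefficients.** The problem is in PPADS, and over $\mathbb F_p$ it is also in PPA-$p$. In the black-box model it is not in PPAD over $\mathbb Q$ or any $\mathbb F_p$, already in dimension ten.

## 1 Introduction

Kakutani [1941] showed that a correspondence from a cube to itself has a fixed point if its graph is closed and its values are nonempty and convex. Five years later, Eilenberg and Montgomery [1946] weakened convexity to *acyclicity*: it is enough that every value have the homology of a point. Economics soon took up the stronger theorem. The social equilibrium theorem of Debreu [1952] rests on it, and asks only that best-response sets be contractible.

The computational theory has so far followed Kakutani. Eaves [1971] gave a pivoting algorithm, and Papadimitriou [1994] sketched PPAD membership for values that are explicit polytopes. Papadimitriou, Vlatakis-Gkaragkounis and Zampetakis [2023], henceforth PVZ, proved PPAD-completeness for Hausdorff-Lipschitz correspondences whose values are convex bodies given by separation oracles. Later work treats quasi-variational inequalities [Kapron and Samieefar 2024; Bernasconi et al. 2024] and exact equilibria [Filos-Ratsikas et al. 2023, 2024], always with convex values. Vlatakis-Gkaragkounis and Xiong [2026] allow other values, but require the correspondence to be a contraction. To our knowledge, the complexity of the Eilenberg–Montgomery theorem has not been determined.

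The known reductions average nearby values or project onto them, and both operations fail for a set shaped like the letter C. Nor can one count on deforming each value to a point, since an acyclic set need not be contractible. We show that convexity can nevertheless be removed, and that one form of the theorem goes beyond PPAD.

### 1.1 Our Contribution

1. **Complexity of Finding Eilenberg–Montgomery Fixed Points.** We define a total search problem $\mathrm{EM}_R$, where $R$ is the coefficient ring. Its input carries no certificate of acyclicity.

   **Informal Theorem 1 (Theorem 3.3).** *Finding an approximate fixed point of a correspondence with closed graph and $\mathbb Z$-acyclic values is PPAD-complete.*

2. **Complexity of Non-convex Correspondences and Games.** The theorem of PVZ follows from the simplest case of $\mathrm{EM}_{\mathbb Z}$ (Remark 3.4). The general case gives more.

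   **Informal Theorem 2 (Theorems 4.1 and 4.3).** *Approximate fixed points of Lipschitz polyhedral correspondences in fixed dimension can be found in PPAD when neighborhoods of the values are $\mathbb Z$-acyclic. The same holds for equilibria of many-player games with piecewise convex costs and $\mathbb Z$-acyclic approximate best responses.*

3. **Complexity over Fields.** Integer coefficients cannot be replaced by a field, although the existence theorem allows this.

   **Informal Theorem 3 (Theorems 3.3 and 5.2).** *In the black-box model, $\mathrm{EM}_{\mathbb F_p}$ is in PPA-$q$ exactly when $q=p$, and $\mathrm{EM}_{\mathbb Q}$ is in no PPA-$q$. All these problems are in PPADS, and none is in PPAD.*

**Organization.** Section 3 defines the problem and states the main theorem. Section 4 gives the applications, and Section 5 the lower bounds. The appendices contain the full proofs.

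### 1.2 Our Techniques

Classical proofs of the Eilenberg–Montgomery theorem build a chain map one dimension at a time [Begle 1950]. We cannot compute this map, because its value on one simplex depends on exponentially many faces. Instead we expand it into products of matrix entries, one for each flag of faces and each sequence of intermediate simplices. The identities in the existence proof then become conservation laws of a flow with one known source. Every node has polynomial degree, and every other unbalanced node reveals a solution.

The flow has weights in $R$, and this explains the role of the coefficients. An integer flow splits into paths, which gives PPAD. Clearing the denominators of a fractional flow can create exponentially many sources. Our lower bound realizes this with a polyhedron of size $O(\ell)$ whose first homology group has order $q^\ell$.

Several ingredients are borrowed. Vector labels and the artificial outer layer come from simplicial fixed point algorithms [Todd 1976]. Computing with chain contractions is the method of effective homology [Rubio and Sergeraert 2002]. Meshulam [2001] proved a related homological form of Sperner's lemma. The link between PPAD and integer identities is developed by Göös et al. [2024], and planar encodings of paths go back to Chen and Deng [2009]. The counting lower bound we use is due to Beame and Riis [1998].

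## 2 Preliminaries

**Notation.** Norms and distances are $\ell_\infty$. The set $B(S,t)$ consists of the points of $[0,1]^d$ within distance $t$ of $S$. The bracket $[\phi]$ is $1$ if $\phi$ holds and $0$ otherwise. The primes $p$ and $q$ are fixed, and $R$ is one of $\mathbb Z$, $\mathbb Q$, $\mathbb F_p$ and $\mathbb Z[1/q]$.

**Search problems.** In End-of-Line, circuits describe a directed graph with in-degrees and out-degrees at most one, together with a known source. Finding a sink or another source is complete for PPAD. Finding a sink is complete for PPADS. For PPA-$p$, a complete problem gives a succinct directed graph and a node whose out-degree and in-degree differ modulo $p$, and asks for another such node [Göös et al. 2020; Hollender 2021]. We also use the following problem.

> **Surplus$_q$ Problem.**
> **Input:** An integer $\ell\ge1$ in unary, an integer $H\ge 1$ in binary, and circuits for a map $f$ from $H+q^\ell$ pigeons to $H$ holes and a map $g$ in the opposite direction.
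> **Output:** A pigeon $i$ with $g(f(i))\ne i$, or a hole $j$ with $f(g(j))\neq j$.

**Chains.** Simplicial complexes are finite and contain the empty face. We use oriented chains over $R$, with $\partial v=\emptyset$ for a vertex $v$ and $\partial\emptyset=0$. The coefficient of a simplex $s$ in a chain $c$ is $\langle c,s\rangle$.

A complex is *$R$-acyclic* if its reduced homology over $R$ vanishes. Equivalently, it has a *contraction*, which is a linear map $C$ raising dimension by one with
$$\partial C+C\partial=\mathrm{id}.$$
If all faces are listed, this is a linear system of polynomial size. Gaussian elimination or the Smith normal form [Kannan and Bachem 1979] solves it, or finds it unsolvable, in polynomial time. An $\mathbb F_p$-acyclic complex is also $\mathbb Q$-acyclic.

**The grid.** The simplices of Kuhn's triangulation of an integer box are the chains $v_0<\dots<v_k$ of integer points, in the coordinatewise order, with $v_k-v_0\in\{0,1\}^d$. Scaling $[0,N]^d$ by $1/N$ gives the *grid simplices* of $[0,1]^d$. We identify a simplex $\sigma$ with its vertex set and write $b_\sigma$ for its barycenter. A coordinate projection maps simplices to simplices.

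## 3 Computational Complexity of Eilenberg–Montgomery Fixed Points

### 3.1 The Topological Theorem

**Theorem 3.1 (Eilenberg and Montgomery [1946]).** *Let $F:[0,1]^d\rightrightarrows[0,1]^d$ have a closed graph and nonempty values that are acyclic in Čech homology over a fixed field. Then $x\in F(x)$ for some $x$.*

### 3.2 Representing Acyclic Set-valued Maps

We describe a value as a union of convex pieces indexed by the faces of a complex. Products of such unions are allowed, since they arise in games.

**Definition 3.2.** A *patterned correspondence* consists of an integer $N$ in binary, a partition of the $d$ coordinates into blocks $J_1,\dots,J_n$, and Boolean circuits that compute the following.

- For each grid simplex $\sigma$ and block $i$, the list of all faces of a complex $K_i(\sigma)$, called a *pattern*. Its vertices are bit strings, called *names*.
- For each grid vertex $v$, block $i$ and name $a$, a rational point $y_i(v,a)\in[0,1]^{J_i}$.

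The value at $\sigma$ is
$$\Gamma(\sigma)=\prod_{i=1}^n\ \bigcup_{s\in K_i(\sigma)}\operatorname{conv}\{y_i(v,a):v\in\sigma,\ a\in s\}.$$

We enforce the format by clipping points to the cube and discarding any listed set that has an unlisted nonempty subset.

For a point $x$, let $\sigma(x)$ be the set of grid vertices at which the barycentric coordinate of $x$ is largest, and put $F(x)=\Gamma(\sigma(x))$. Then $F(b_\sigma)=\Gamma(\sigma)$. Also $\sigma(x')\subseteq\sigma(x)$ for all $x'$ near $x$. So $F$ has a closed graph whenever the patterns grow with $\sigma$. It need not be continuous.

Two cases with $n=1$ are worth keeping in mind. If every pattern is the same single vertex, the values are convex hulls of sampled points, as in the classical algorithms for Kakutani's theorem. If $y(v,a)$ ignores $v$ and embeds the pattern, the values are arbitrary polyhedra, and a pattern is acyclic exactly when its value is.

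### 3.3 Eilenberg–Montgomery's Computational Complexity

> **$\mathrm{EM}_R$ Problem.**
> **Input:** A patterned correspondence.
> **Output:** A grid simplex $\sigma$ with one of the following properties.
>
> 0a. *(Violation of acyclicity)* Some $K_i(\sigma)$ is not $R$-acyclic.
>
> 0b. *(Violation of monotonicity)* $K_i(\tau)\not\subseteq K_i(\sigma)$ for some $i$ and some nonempty facet $\tau$ of $\sigma$.
>
> 1\. *(Approximate fixed point)* $\operatorname{dist}(b_\sigma,F(b_\sigma))\le1/N$.

Each property can be checked in polynomial time. The last takes one linear program for each block and face.

**Theorem 3.3.**

- *(a) $\mathrm{EM}_{\mathbb Z}$ is PPAD-complete.*
- *(b) $\mathrm{EM}_{\mathbb Q}$ is in PPADS.*
- *(c) $\mathrm{EM}_{\mathbb F_p}$ is in $\text{PPA-}p\cap\mathrm{PPADS}$.*
- *(d) $\mathrm{EM}_{\mathbb Z[1/q]}$ reduces in polynomial time to Surplus$_q$.*

All four parts follow from one flow, constructed in Appendix A.

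**Remark 3.4 (The convex case).** Given an instance of the PVZ problem, take one block and one name. Let $y(v)$ be their approximate projection of $v$ onto $F(v)$. If that computation fails, it returns their violation of non-emptiness.

A solution of $\mathrm{EM}_{\mathbb Z}$ gives a convex combination $\sum_{v\in\sigma}\lambda_vy(v)$ within $1/N$ of $b_\sigma$. Fix $v_0\in\sigma$, and let $z(v)$ be the approximate projection of $y(v)$ onto $F(v_0)$. Either some pair $y(v),z(v)$ is their Lipschitz violation, or every $z(v)$ is close to $y(v)$. In the second case $\sum\lambda_vz(v)$ is close to $v_0$, and by convexity it is close to $F(v_0)$. The errors are of order $\sqrt d(L+1)/N$ plus the projection error. So Theorem 3.3(a) implies their membership theorem.

## 4 Computational Complexity of Non-convex Correspondences and Games

### 4.1 Lipschitz Correspondences

We first return to Hausdorff-Lipschitz correspondences. No grid or pattern is supplied, and the descriptions of nearby values may be unrelated.

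> **PolyhedralEM$_d$ Problem.**
> **Input:** Rationals $L,\varepsilon>0$ and a polynomial-time machine that, given a rational $x\in[0,1]^d$, lists rational polytopes in $[0,1]^d$ whose union is $F(x)$.
> **Output:** One of the following.
>
> 0a. *(Violation of acyclicity)* A point $x$ and $t\in[\varepsilon,2\varepsilon]$ such that $B(F(x),t)$ is not $\mathbb Z$-acyclic.
>
> 0b. *(Violation of Lipschitzness)* Points $x,x'$ with $F(x')\not\subseteq B(F(x),L\|x-x'\|)$.
>
> 1\. A point $x$ with $\operatorname{dist}(x,F(x))\le3\varepsilon$.

**Theorem 4.1.** *For every fixed $d\ge2$, PolyhedralEM$_d$ is PPAD-complete.*

### 4.2 Games with Acyclic Best Responses

Here the number of players and their dimensions are unrestricted. Player $i$ chooses a point of $[0,1]^{J_i}$. The cost of playing $y$ against the profile $x\in[0,1]^d$ is
$$f_i(x,y)=\min_{1\le j\le k}f_{ij}(x,y).$$
Each of the listed functions $f_{ij}$ is convex in $y$ and $L$-Lipschitz in $(x,y)$. It can be evaluated to within $\delta$ in time polynomial in the input size and $\log(1/\delta)$. Define the regret of piece $j$ by
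$$\rho_{ij}(x,y)=f_{ij}(x,y)-\min_{y'}f_i(x,y').$$
A *$t$-best response* is a point $y$ with $\min_j\rho_{ij}(x,y)\le t$. A *$t$-equilibrium* is a profile in which every player plays one.

**Definition 4.2.** The game is *$(r,\varepsilon)$-acyclic* if the following hold for all $i$ and $x$.

- For each $t\in[\varepsilon,2\varepsilon]$, the set of $t$-best responses is $\mathbb Z$-acyclic.
- No $y$ has $\rho_{ij}(x,y)\le2\varepsilon$ for more than $r$ indices $j$.

Concave games on boxes are the case $k=r=1$. For larger $k$, the optimal pieces may change with $x$, and the best responses need not form a convex or even contractible set.

**Theorem 4.3.** *For every fixed $r\ge1$, finding a $3\varepsilon$-equilibrium of a game promised to be $(r,\varepsilon)$-acyclic reduces in polynomial time to End-of-Line, and is PPAD-hard.*

Both theorems are proved in Appendix B.

## 5 Computational Complexity over Fields

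End-of-Line remains in PPAD when polynomially many sources are known [Goldberg and Hollender 2021]. Surplus$_q$ corresponds to exponentially many known sources, and correspondences with torsion in their values can simulate it.

**Theorem 5.1.** *Let $R$ be $\mathbb Z[1/q]$, $\mathbb Q$, or $\mathbb F_p$ with $p\ne q$. Then Surplus$_q$ reduces in polynomial time to $\mathrm{EM}_R$ with $d=10$ and $n=1$. The instances have no violations, and their values are $R$-acyclic polyhedra. Evaluating an instance, or decoding a solution, takes $O(1)$ queries to $f$ and $g$.*

In the *black-box model* [Beame et al. 1998], the input circuits are replaced by oracles. Each local computation of a reduction may make polynomially many queries. The reductions of Theorem 3.3 work in this model.

**Theorem 5.2.**

- *(a) $\mathrm{EM}_{\mathbb Z[1/q]}$ and Surplus$_q$ are polynomial-time equivalent.*
- *(b) Let $R$ be as in Theorem 5.1. Every black-box reduction from $\mathrm{EM}_R$ to the complete problem of PPA-$q$, or to End-of-Line, needs $\Omega(2^\ell)$ queries on instances with $d=10$, $\log N=O(\ell)$ and patterns with $O(\ell)$ faces.*

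The proofs are in Appendix C. Part (b) is a black-box statement. An unconditional separation for circuits would imply $\mathrm P\ne\mathrm{NP}$.

## 6 Conclusions

PPAD-completeness extends from convex values to $\mathbb Z$-acyclic ones. In the black-box model it does not extend to acyclicity over $\mathbb Q$ or $\mathbb F_p$. Three questions remain open.

- Is there a simple counting problem equivalent to $\mathrm{EM}_{\mathbb Q}$, as there is for $\mathbb Z[1/q]$?
- Does Theorem 4.1 hold for unbounded $d$, or Theorem 4.3 for unbounded $r$? Our patterns then become too large to list.
- Polyhedra in $\mathbb R^3$ have torsion-free homology. Does Theorem 5.1 already hold in dimension four?

## A Omitted Proofs of Section 3: Inclusion & Hardness of $\mathrm{EM}_R$

### A.1 Local Flows

A *flow* is a directed multigraph with edge weights in $R$. A node is *balanced* if its net outflow is zero. A flow is *local* if:

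- nodes and edges have descriptions of polynomial length;
- the edges at a node, with their ends and weights, can be listed in polynomial time;
- a known node, the *source*, meets exactly one edge, whose weight is $\pm1$.

**Lemma A.1.** *Finding an unbalanced node other than the source in a local flow is in PPAD for $R=\mathbb Z$, in PPADS for $R=\mathbb Q$, and in PPA-$p$ for $R=\mathbb F_p$. For $R=\mathbb Z[1/q]$ it reduces to Surplus$_q$.*

*Proof.* For $\mathbb F_p$, replace an edge of weight $w\in\{1,\dots,p-1\}$ by $w$ parallel paths of length two.

In the other cases, negate all weights if necessary and reverse the negative edges. Then all weights are positive and the edge at the source leaves it.

For $\mathbb Z$, split an edge of weight $w$ into $w$ *units*. At each node, number the incoming units and the outgoing units. The successor of the $k$-th incoming unit is the $k$-th outgoing unit, if there is one. Prefix sums compute successors and predecessors in polynomial time. Strings that do not describe a unit are made isolated. Apart from the unit leaving the source, a unit lacks a successor or predecessor only at an unbalanced node.

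For $\mathbb Z[1/q]$, first multiply all weights by a common denominator $q^\ell$, where $\ell\ge1$ is polynomially bounded. Form units as before. The pigeons are all strings of the appropriate length, and the holes are those other than the $q^\ell$ units leaving the source. Let $f$ be the successor and $g$ the predecessor. Both fix the non-units and are arbitrary where undefined. A solution of Surplus$_q$ is a unit that lacks a successor or predecessor at an unbalanced node other than the source.

For $\mathbb Q$, suppose nodes have $b$-bit descriptions and degree at most $\Delta$. Multiply the weights by $\Delta2^b+1$, round down, and form units. A node $v$ that was balanced now has at most $\Delta$ incoming units without a successor. Give the $k$-th of these, for $0\le k<\Delta$, the source unit numbered $1+\Delta v+k$ as its successor. Source unit $0$ still has no predecessor. Every sink now enters a node that was unbalanced and is not the source. ∎

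### A.2 Tokens and Contractions

Fix an instance of $\mathrm{EM}_R$ and put $m=d+n-1$. Take Kuhn's triangulation of
$$X=[-1,N+1]^d\times[-1,2]^{n-1}.$$
A vertex $w=(x,t)$ is *inner* if it lies in $[0,N]^d\times[0,1]^{n-1}$, and *outer* otherwise. Let $c$ be the center of the inner box. The *owner* of an inner vertex is the least $i$ with $t_i=0$, or $n$ if there is none.

A *token* is an outer vertex $w$, or a pair $(w,a)$ of an inner vertex and a name. In both cases it *sits at* $w$. The token $(w,a)$ has the same owner as $w$. Order the tokens lexicographically.

Each token has a label in $\mathbb Q^m$. For an outer vertex, $\mathrm{lab}(w)=c-w$. For $w=(x,t)$ inner with owner $i$, the label of $(w,a)$ is:

- $Ny_i(x/N,a)-x_{J_i}$ in block $J_i$;
- zero in the other blocks;
- in the last $n-1$ coordinates, $e_i$ if $i<n$ and $(-1,\dots,-1)$ if $i=n$.

Labels point inward. That is, if $w_j\le0$, every token at $w$ has $\mathrm{lab}_j\ge0$. If $w_j$ is at least the upper limit of the inner box, every token at $w$ has $\mathrm{lab}_j\le0$. For outer tokens these inequalities are strict.

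For a simplex $\sigma$ of $X$, let $\bar\sigma=\{x/N:(x,t)\in\sigma\text{ is inner}\}$. This is empty or a grid simplex. Let $\mathcal K(\sigma)$ be the complex of all sets $s$ of tokens sitting at vertices of $\sigma$ such that, for every $i$, the names in $s$ with owner $i$ form a face of $K_i(\bar\sigma)$. Here $K_i(\emptyset)=\{\emptyset\}$.

Call $\sigma$ *faulty* if $\bar\sigma$ is a solution of type 0a or 0b. If $\sigma$ is not faulty, then $\mathcal K(\tau)\subseteq\mathcal K(\sigma)$ for every facet $\tau$. This is because $\bar\tau$ is empty, equal to $\bar\sigma$, or a facet of $\bar\sigma$.

**Lemma A.2.** *If $s\in\mathcal K(\sigma)$ and $0\in\operatorname{conv}\mathrm{lab}(s)$, then $\bar\sigma$ is a solution of type 1.*

*Proof.* Write $0=\sum_{z\in s}\lambda_z\mathrm{lab}(z)$ as a convex combination. Suppose $s$ contains an outer token $w$ with $w_j=-1$. Every vertex of $\sigma$ then has $j$-th coordinate at most $0$. So all labels in $s$ have $\mathrm{lab}_j\ge0$, and that of $w$ is positive. Hence $\lambda_w=0$. The upper side is symmetric, so only inner tokens have positive weight.

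The last $n-1$ coordinates show that each owner has total weight $1/n$. Block $J_i$ then gives
$$p_i:=n\sum\lambda_z\,y_i(x/N,a)=n\sum\lambda_z\,x_{J_i}/N,$$
where both sums run over the tokens $z=((x,t),a)\in s$ with owner $i$. The first expression shows that $p=(p_1,\dots,p_n)\in\Gamma(\bar\sigma)$. The second shows that $\|p-b_{\bar\sigma}\|\le1/N$. ∎

The complex $\mathcal K(\sigma)$ can be exponentially large, but it can be contracted one face at a time.

**Lemma A.3.** *If $\sigma$ is not faulty, $\mathcal K(\sigma)$ has a contraction $D_\sigma$ such that $D_\sigma s$ is computable from $\sigma$ and $s$ in polynomial time.*

*Proof.* If $\sigma$ has an outer vertex, let $w$ be the least one. Then $\mathcal K(\sigma)$ is a cone with apex $w$. Put $D_\sigma s=[w,s]$, which is zero if $w\in s$.

Otherwise let $w_0$ be the least vertex of $\sigma$, with owner $i$. Let $r$ send every token $(w,a)$ with owner $i$ to $(w_0,a)$, and fix the other tokens. For each face $s$, the set $s\cup r(s)$ is a face. So the prism operator
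$$\Pi[z_0,\dots,z_k]=\sum_{j=0}^k(-1)^j[rz_0,\dots,rz_j,z_j,\dots,z_k]\qquad(z_0<\dots<z_k)$$
is defined on $\mathcal K(\sigma)$. It satisfies the usual identity $\partial\Pi+\Pi\partial=\mathrm{id}-r_*$.

The image of $r$ is the join of a copy of $K_i(\bar\sigma)$ at $w_0$ with a complex on the tokens of the other owners. Compute a contraction $C$ of $K_i(\bar\sigma)$ by a fixed deterministic algorithm. On the join, put $E(s_1*s_2)=(Cs_1)*s_2$. The rule
$$\partial(s_1*s_2)=\partial s_1*s_2+(-1)^{|s_1|}s_1*\partial s_2$$
gives $\partial E+E\partial=\mathrm{id}$. Hence $D_\sigma=\Pi+Er_*$ is a contraction. ∎

We set $D_\sigma s=0$ if $\sigma$ is faulty or $s\notin\mathcal K(\sigma)$.

### A.3 The Crossing Number

All labels have polynomial bit length. So any $m-1$ of them lie in a linear hyperplane whose integer normal has entries at most some $\Theta$ in absolute value, where $\Theta$ is known and has polynomial bit length. Put $u=(1,\Theta+2,\dots,(\Theta+2)^{m-1})$. By Cauchy's bound on the roots of polynomials, $u$ is not in the span of any $m-1$ labels.

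For a simplex $s$ with $m$ tokens, let $\chi(s)$ be the sign of the determinant of its labels if $u$ is a nonnegative combination of them. Let $\chi(s)=0$ otherwise. Extend $\chi$ linearly.

**Lemma A.4.** *If $s$ has $m+1$ tokens and $0\notin\operatorname{conv}\mathrm{lab}(s)$, then $\chi(\partial s)=0$.*

*Proof.* Let the labels be $l_0,\dots,l_m$, and put $\kappa_i=(-1)^i\det(l_0,\dots,\widehat{l_i},\dots,l_m)$. Then $\sum\kappa_il_i=0$. If $\kappa=0$, all terms of $\chi(\partial s)$ vanish.

Otherwise the solutions of $\sum\lambda_il_i=u$ form a line with direction $\kappa$. Since $0$ is not in the convex hull, $\kappa$ has entries of both signs. So the nonnegative solutions form a compact segment $\Lambda$, possibly empty. Facet $i$ contributes $\operatorname{sign}\kappa_i$ if $\kappa_i\ne0$ and $\lambda_i$ vanishes somewhere on $\Lambda$, and contributes $0$ otherwise.

By the choice of $u$, no solution has two zero coordinates. So if $\Lambda$ is nonempty, exactly two facets contribute, one at each end. Their values of $\kappa_i$ have opposite signs. ∎

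### A.4 The Flow

A *flag* is a chain $\boldsymbol\sigma=(\sigma_0\subset\dots\subset\sigma_m)$ of simplices of $X$ with $\dim\sigma_j=j$. Orient each $\sigma_m$ as in $\mathbb R^m$, and put
$$\epsilon(\boldsymbol\sigma)=\prod_{j=1}^m\langle\partial\sigma_j,\sigma_{j-1}\rangle.$$
For each $j$, exactly one other flag $\boldsymbol\sigma^j$ differs from $\boldsymbol\sigma$ only in $\sigma_j$, and it has the opposite sign. The only exception is $j=m$ when $\sigma_{m-1}$ lies in the boundary of $X$. Write $D_j=D_{\sigma_j}$.

Below, $s_k$ is a set of $k+1$ tokens and $s'_k$ is a set of $k$ tokens. In particular $s_{-1}=\emptyset$.

**Nodes.** Besides the source, for $0\le j\le m+1$ there are the nodes of *level* $j$,
$$(\boldsymbol\sigma;\ s_{-1},\dots,s_{j-1};\ s'_j,\dots,s'_m).$$
For such a node, put
$$\alpha=\prod_{k=0}^{j-1}\langle D_ks_{k-1},s_k\rangle,\qquad\beta=\chi(s'_m)\prod_{k=j+1}^m\langle D_ks'_{k-1},s'_k\rangle,$$
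with $\beta$ defined only for $j\le m$. Neither number involves $D_j$.

**Step edges.** For $0\le j\le m$, each sequence $(\boldsymbol\sigma;s_{-1},\dots,s_j;s'_j,\dots,s'_m)$ is an edge. It runs from the level-$j$ node obtained by deleting $s_j$ to the level-$(j+1)$ node obtained by deleting $s'_j$. Its weight is
$$(-1)^j\epsilon(\boldsymbol\sigma)\,\alpha\,\langle D_js_{j-1},s_j\rangle\,\langle\partial s_j,s'_j\rangle\,\beta,$$
where $\alpha$ and $\beta$ belong to the level-$j$ node.

**Flip edges.** A node of level $j\le m$ with $s'_j=s_{j-1}$ sends $(-1)^{j+1}\epsilon(\boldsymbol\sigma)\alpha\beta$ to the node that has flag $\boldsymbol\sigma^j$ and the same token sets. The two ends prescribe opposite amounts, so this defines one edge. If $\boldsymbol\sigma^j$ does not exist, the edge goes to the source.

Edges of weight zero are deleted.

**The flow is local.** A step edge at a node is obtained by inserting a term of $D_js_{j-1}$ or of $\partial s_{j-1}$. There are polynomially many of these, and there is at most one flip edge. Each weight is a product of $O(m)$ numbers of polynomial length.

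It remains to examine the source. An edge there has $j=m$ and $\sigma_{m-1}$ in the boundary of $X$. So $\sigma_0,\dots,\sigma_{m-1}$ have only outer vertices, and $D_ks=[\min\sigma_k,s]$ for $k<m$. By induction, $\alpha\ne0$ forces $s_k=\sigma_k$ and $\sigma_{k-1}=\sigma_k\setminus\{\min\sigma_k\}$ for all $k<m$. Thus $\sigma_{m-1}$ determines the whole node, and $\alpha=\pm1$.

Finally, $\beta=\chi(\sigma_{m-1})$ is nonzero exactly when the ray $c-\mathbb R_{\ge0}u$ meets $\sigma_{m-1}$. The ray meets the boundary of $X$ once, and by the choice of $u$ it misses all lower-dimensional boundary simplices. So the source has exactly one edge. Its weight is $\pm1$, and we can compute it.

**Unbalanced nodes give solutions.** Summing the weights, the net outflow at a node of level $j\le m$ is
$$(-1)^j\epsilon(\boldsymbol\sigma)\,\alpha\beta\,\big\langle(\partial D_j+D_j\partial-\mathrm{id})s_{j-1},\ s'_j\big\rangle.$$
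Suppose this is nonzero. Then $\alpha\ne0$, so $s_{j-1}\in\mathcal K(\sigma_{j-1})$, or $s_{j-1}=\emptyset$ when $j=0$. If $\sigma_j$ were not faulty, we would have $s_{j-1}\in\mathcal K(\sigma_j)$, and the expression would vanish by Lemma A.3. So $\bar\sigma_j$ is a solution of type 0a or 0b.

At level $m+1$ the net outflow is $(-1)^{m+1}\epsilon(\boldsymbol\sigma)\,\alpha\,\chi(\partial s_m)$. If this is nonzero, then $s_m\in\mathcal K(\sigma_m)$. By Lemmas A.4 and A.2, $\bar\sigma_m$ is a solution of type 1.

*Proof of Theorem 3.3.* Lemma A.1 now gives membership in (a), parts (b) and (d), and the PPA-$p$ bound in (c). A pattern that is not $\mathbb Q$-acyclic is not $\mathbb F_p$-acyclic either. So $\mathrm{EM}_{\mathbb F_p}$ reduces to $\mathrm{EM}_{\mathbb Q}$, which completes (c).

Finding an approximate fixed point of an $L$-Lipschitz map $\phi:[0,1]^2\to[0,1]^2$ is PPAD-hard [Chen and Deng 2009]. Take one block, one name and $y(v)=\phi(v)$. Every solution $\sigma$ then has $\|\phi(b_\sigma)-b_\sigma\|\le(L+1)/N$. This proves hardness in (a). ∎

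## B Omitted Proofs of Section 4: Inclusion & Hardness of the Applications

The *order complex* of a poset has the chains of the poset as its faces. We use three standard results.

- **Fiber lemma** [Quillen 1978]. Let $P'\subseteq P$ be finite posets. If $\{C'\in P':C'\le C\}$ has a contractible order complex for every $C\in P$, then the order complexes of $P'$ and $P$ are homotopy equivalent.
- **Nerve theorem** [see Bauer et al. 2023]. A finite union of compact convex sets is homotopy equivalent to the complex of subfamilies that have a common point.
- **Convex minimization** [Grötschel et al. 1988, Section 4.3]. A Lipschitz convex function on a box, given by approximate evaluations, can be minimized to within $\delta$ in time polynomial in the input size and $\log(1/\delta)$.

### B.1 Proof of Theorem 4.1

In fixed dimension, a hyperplane arrangement can be computed in polynomial time. So all three outputs can be verified in polynomial time.

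Take $N\ge(dL+1)/\varepsilon$ and put
$$\Phi(\sigma)=B\big(F(b_\sigma),\ \varepsilon+\varepsilon\dim\sigma/d\big).$$
This is an explicit union of full-dimensional polytopes. Since $L/N\le\varepsilon/d$, we have $\Phi(\tau)\subseteq\Phi(\sigma)$ for each nonempty face $\tau\subseteq\sigma$, unless $b_\sigma,b_\tau$ is a Lipschitz violation.

Form the arrangement of all facet hyperplanes of the polytopes in $\Phi(\tau)$, over all nonempty $\tau\subseteq\sigma$. Let $\mathcal C(\sigma)$ be the set of its closed cells, of all dimensions, that lie in $\Phi(\sigma)$. These cells subdivide $\Phi(\sigma)$.

Use one block. Let $K(\sigma)$ be the order complex of $\bigcup_{\tau\subseteq\sigma}\mathcal C(\tau)$ under inclusion. A cell $C$ is named by its list of vertices, and $y(v,C)$ is their average. A chain contains at most $d+1$ cells from each $\mathcal C(\tau)$, so $K(\sigma)$ has polynomial size. The patterns grow with $\sigma$ by construction.

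Let $\sigma$ solve this instance of $\mathrm{EM}_{\mathbb Z}$. Test the pairs $b_\sigma,b_\tau$, and output a Lipschitz violation if there is one. Otherwise every cell $C$ of the poset lies in $\Phi(\sigma)$ and is subdivided by cells of $\mathcal C(\sigma)$. As $C$ is convex, the fiber lemma shows that $K(\sigma)$ is homotopy equivalent to $\Phi(\sigma)$. So a solution of type 0a is a violation of acyclicity at $b_\sigma$.

The points of a chain all lie in its largest cell, so $\Gamma(\sigma)\subseteq\Phi(\sigma)$. A solution of type 1 therefore has $\operatorname{dist}(b_\sigma,F(b_\sigma))\le2\varepsilon+1/N\le3\varepsilon$.

Hardness follows by taking $F(x)=\{\phi(x)\}$ for a Lipschitz map $\phi$. ∎

### B.2 Proof of Theorem 4.3

For a nonempty set $A$ of at most $r$ pieces, put
$$g_{iA}(x)=\min_y\max_{j\in A}\rho_{ij}(x,y).$$
The functions $\rho_{ij}$ and $g_{iA}$ are $2L$-Lipschitz. Convex minimization approximates $g_{iA}(x)$ and finds an approximate minimizer.

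For $t\in[\varepsilon,2\varepsilon]$, let $\Sigma_i(x,t)$ be the complex with nonempty faces $\{A:g_{iA}(x)\le t\}$. By the second condition of Definition 4.2, this is the nerve of the convex sets $\{y:\rho_{ij}(x,y)\le t\}$. By the first condition and the nerve theorem, it is $\mathbb Z$-acyclic.

Put $\eta=\varepsilon/(2d+2)$ and take $N\ge6L/\eta$. We need thresholds at which the nerve can be computed exactly. Fix $i$ and a grid simplex $\sigma$, and let $W\le k^r$ be the number of sets $A$. Estimate every $g_{iA}(b_\sigma)$ to within $\delta=\eta/(8(W+1))$. Consider the $W+1$ candidates
$$\varepsilon+2\eta\dim\sigma+8\delta h,\qquad h=0,\dots,W.$$
Each estimate is within $2\delta$ of at most one candidate. Let $t_i(\sigma)$ be the first candidate that is more than $2\delta$ from all estimates. Then $t_i(\sigma)\in[\varepsilon,2\varepsilon]$, and the estimates determine $\Sigma_i(b_\sigma,t_i(\sigma))$.

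Let $K_i(\sigma)$ be the barycentric subdivision of this complex. Its names are the sets $A$, and its faces are chains of such sets. It is $\mathbb Z$-acyclic and has $O_r(k^r)$ faces. For a facet $\tau$ of $\sigma$,
$$t_i(\sigma)-t_i(\tau)\ge\eta\ge|g_{iA}(b_\sigma)-g_{iA}(b_\tau)|,$$
so $K_i(\tau)\subseteq K_i(\sigma)$. Finally, choose $y_i(v,A)$ with $\max_{j\in A}\rho_{ij}(v,y_i(v,A))\le g_{iA}(v)+\eta$.

This instance has no violations. So a solution $\sigma$ gives, by linear programming, a point $p\in\Gamma(\sigma)$ with $\|p-b_\sigma\|\le1/N$. Its block $p_i$ is a convex combination of points $y_i(v,A)$, where $v\in\sigma$ and $A$ runs over one chain. Pick $j$ in the smallest set of that chain. Since $\|p-v\|\le2/N$, each of these points satisfies
$$\rho_{ij}(p,y_i(v,A))\le g_{iA}(v)+\eta+\frac{4L}N\le t_i(\sigma)+\eta+\frac{6L}N\le3\varepsilon.$$
By convexity, $\rho_{ij}(p,p_i)\le3\varepsilon$. So $p$ is a $3\varepsilon$-equilibrium.

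Hardness holds already for concave games on boxes, by PVZ. ∎

## C Omitted Proofs of Section 5: Hardness over Fields

### C.1 Proof of Theorem 5.1

Put $M=q^\ell$, and number the pigeons and holes from $0$. We rescale the cube to $[-1,1]^{10}$, so the grid step and the tolerance both become $h=2/N$.

**The polyhedra.** Take a cylinder with cycles of lengths $4q$, $4q$ and $4$ at heights $0$, $1/2$ and $1$. Triangulate the two bands using only edges between consecutive cycles and edges of the cycles. Wrap the bottom cycle $q$ times around a 4-cycle. The result is a simplicial mapping cylinder of the $q$-fold covering of the circle, and both end cycles are induced subcomplexes.

Glue $\ell$ copies in sequence to obtain a two-dimensional complex $T$. It contains 4-cycles $\gamma_0,\dots,\gamma_\ell$, each parametrized at constant speed by $\mathbb R/\mathbb Z$. The $k$-th copy has a piecewise linear parametrization $\mu_k$ with
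$$\mu_k(\theta,0)=\gamma_{k-1}(q\theta),\qquad\mu_k(\theta,1)=\gamma_k(\theta).$$

Let $Q$ be a square made of two triangles with boundary $\gamma_\ell$, and put $P=T\cup Q$. The complex $T$ retracts by deformation onto $\gamma_0$, and $\gamma_\ell$ winds $M$ times around it. So $P$ is homotopy equivalent to a circle with a disk attached by degree $M$. Since $M$ is invertible in $R$, the complex $P$ is $R$-acyclic.

Let $o*P$ be the cone over $P$ with a new apex $o$. Let $\pi(\theta)$ run clockwise at constant speed around the boundary of $[-1,1]^2$, starting at $(1,1)$. We place each vertex $a$ of $o*P$ at a point $y(a)$, independent of the grid vertex, as follows.

- The first three coordinates are $(\pi(\theta),1)$ if $a=\gamma_\ell(\theta)$, and $(0,0,-1)$ for every other vertex.
- The last seven coordinates are $(t_a,t_a^2,\dots,t_a^7)$, for distinct rationals $t_a\in[0,1]$.

Any eight points of this curve are affinely independent. So $y$ embeds the three-dimensional complex $o*P$.

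In the first three coordinates, $Q$ is the base of a pyramid with apex $(0,0,-1)$. Every simplex of $o*T$ maps into a side face of the pyramid, because $\gamma_\ell$ is induced in $T$.

**A planar map into $T$.** Divide the central square $[-1/8,1/8]^2$ into $H+M$ equal rows and $H$ equal columns, numbered from the lower left. Give the closed cell in row $i$ and column $j$ local coordinates $(s,t)\in[0,1]^2$, with $s$ horizontal.

Call the cell *bad* if exactly one of $f(i)=j$ and $g(j)=i$ holds. A bad cell gives a solution of Surplus$_q$. On the other cells define a phase modulo $1$ by
$$\psi=\begin{cases}\max(s,t)&\text{if both hold},\\ {}[f(i)>j]\,t+[g(j)>i]\,s&\text{if neither holds}.\end{cases}$$
In both cases, the values of $\psi$ modulo $1$ on the four sides are:

| left | right | bottom | top |
|---|---|---|---|
| $[f(i)\ge j]\,t$ | $[f(i)>j]\,t$ | $[g(j)\ge i]\,s$ | $[g(j)>i]\,s$ |

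So neighboring cells agree. We use the same formulas on the sides of bad cells.

Write a nonzero point of the plane as $x=-r\pi(\theta)$, where $r=\|x\|$. On the boundary $r=1/8$, the phase does not depend on $f$ or $g$. It has a piecewise linear real lift $\Psi(\theta)$ with $\Psi(0)=0$. This lift rises by $H+M$ along the left side, is constant on the top and right sides, and falls by $H$ along the bottom. So $\Psi(1)=M$.

Divide $1/8\le r\le1/4$ into $\ell+1$ rings of equal width, numbered from $0$ outward. Give each an affine radial parameter $s\in[0,1]$. Outside the interiors of the bad cells, define
$$G(x)=\begin{cases}\gamma_0(\psi(x))&\text{on the central square},\\ \gamma_0\big((1-s)\Psi(\theta)+sM\theta\big)&\text{on ring }0,\\ \mu_k(q^{\ell-k}\theta,s)&\text{on ring }k\ge1,\\ \gamma_\ell(\theta)&\text{for }r\ge1/4.\end{cases}$$
The formulas agree where they meet.

Take $N$ to be a multiple of $16H(H+M)$, so that every cell is a union of grid squares. On each grid square not contained in a bad cell, the barycentric coordinates of $G$ are $O(\ell(H+M))$-Lipschitz. Choose $N=O(\ell H(H+M))$ so large that $h\le1/20$ and these coordinates vary by less than $1/3$ on each such square.

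For a planar grid point $x$ outside the bad cells, let $a(x)$ be the first vertex of $T$ at which $G(x)$ has its largest barycentric coordinate. That coordinate is at least $1/3$. Hence:

$(\ast)$ If $x,x'$ are such points in a common grid square, then $a(x')$ is a vertex of the smallest simplex containing $G(x)$.

**The patterns.** For a grid simplex $\sigma$ of $[-1,1]^{10}$, let $\sigma'$ be its projection to the first two coordinates. Let $Z$ be the set of third coordinates of its vertices.

Call $\sigma$ *bad* if a point of $\sigma'$ lies in a bad cell, and in that case put $K(\sigma)=o*P$. Otherwise $S=\{a(x):x\in\sigma'\}$ is a simplex of $T$ by $(\ast)$, and we put
$$K(\sigma)=\begin{cases}\{o\}&\text{if }\min Z>0,\\ o*S&\text{if }Z=\{0,h\},\\ S&\text{if }Z=\{0\},\\ P&\text{if }Z=\{-h,0\}\text{ and }S\not\subseteq\gamma_\ell,\\ Q&\text{otherwise}.\end{cases}$$
Here a simplex stands for the complex of all its faces.

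Every pattern is contractible or equals $P$, so it is $R$-acyclic. The patterns also grow with $\sigma$. For bad $\sigma$ this holds because $o*P$ contains every pattern. For other $\sigma$, passing to a face can only shrink $S$ and $Z$. The faces of a simplex in the second case fall under the first three cases. The faces of a simplex in the fourth case have patterns inside $P$. In the last case they have patterns inside $Q$.

So the instance has no violations. Each pattern is computed in polynomial time with $O(1)$ queries.

**Every solution is bad.** Suppose $\sigma$ is not bad and some $p\in\Gamma(\sigma)$ has $\|p-b_\sigma\|\le h$.

In the first case $p_3=-1$, while the third coordinate of $b_\sigma$ is positive. In the last case $p_3=1$, while that coordinate is at most $0$. Both are impossible.

In the other three cases $|p_3|\le2h$. So $(p_1,p_2,p_3)$ lies on a side face of the pyramid, and
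$$\|(p_1,p_2)\|=(1+p_3)/2\ge1/2-h.$$
Take $x=-r\pi(\theta)\in\sigma'$. It is within $2h$ of $(p_1,p_2)$, so $r>1/4$ and $G(x)=\gamma_\ell(\theta)$. By $(\ast)$, $S$ lies in $\gamma_\ell$, so the pattern is $S$ or $o*S$. Moreover, $S$ is placed on a side of $[-1,1]^2$ that contains $\pi(\theta)$.

By symmetry, say this is the side with first coordinate $1$. Then $p_1\ge0$ and $x_1=-r<-1/4$. This contradicts $|p_1-x_1|\le2h$.

So every solution $\sigma$ is bad, and inspecting the cells that meet $\sigma'$ solves Surplus$_q$. ∎

### C.2 The Counting Lower Bound

The next lemma is due to Beame and Riis [1998]. We include a proof for completeness.

Let $E$ be an $\mathbb F_q$-valued function on sets of pigeon–hole pairs. For a pigeon or hole $u$, put
$$(L_uE)(\pi)=\sum_{e\ni u}E(\pi\cup\{e\})-E(\pi).$$
Call $E$ a *design of degree* $\Delta$ if $E(\emptyset)=1$, $E$ vanishes on non-matchings, and $(L_uE)(\pi)=0$ for all $u$ whenever $|\pi|<\Delta$.

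**Lemma C.1.** *There is a design of degree $2^\ell-1$ with $H=((q+2)^\ell-q^\ell)/2$ holes and $H+q^\ell$ pigeons.*

*Proof.* For $\ell=0$, take one pigeon and no holes. Now let $E$ be a design of degree $\Delta$ on a set $V$ of pigeons and holes. We build one of degree $2\Delta+1$ on $V\times\{0,\dots,q+1\}$. The element $(u,k)$ is of the same kind as $u$ for $k\ge1$, and of the opposite kind for $k=0$. This multiplies the total size by $q+2$ and the surplus of pigeons by $q$.

For $u\in V$, let $\nu_u$ equal $1$ on the empty set and on each single pair $\{(u,0),(u,k)\}$ with $k\ge1$, and $0$ elsewhere. Since $q+1=1$ in $\mathbb F_q$, we have $(L_w\nu_u)(\emptyset)=0$ for every $w=(u,j)$.

For a pair $e=uv$ and $1\le k\le q+1$, let $m_e^k$ be the perfect matching of $\{u,v\}\times\{0,\dots,q+1\}$ with pairs
$$\{(u,0),(u,k)\},\qquad\{(v,0),(v,k)\},\qquad\{(u,j),(v,j)\}\quad(j\ne0,k).$$
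Put $\mu_e(\pi)=\sum_k[\pi\subseteq m_e^k]$. Then $L_w\mu_e=0$ for every $w$ lying over $u$ or $v$.

For functions on disjoint groups of elements, define their product $\otimes$ as follows. It is zero on $\pi$ if some pair of $\pi$ lies within no single group. Otherwise it is the product of the values on the parts of $\pi$. The operator $L_w$ acts only on the factor whose group contains $w$.

Put $\delta_e=\mu_e-\nu_u\otimes\nu_v$. This vanishes on sets of at most one pair. Indeed, the empty set lies in $q+1$ of the matchings $m_e^k$, each pair $\{(u,0),(u,k)\}$ or $\{(v,0),(v,k)\}$ lies in one, and each pair $\{(u,j),(v,j)\}$ with $j\ge1$ lies in $q$. Define
$$E'=\sum_\rho E(\rho)\bigotimes_{e\in\rho}\delta_e\otimes\bigotimes_{v\notin\rho}\nu_v,$$
where $\rho$ runs over the matchings of $V$, and $v\notin\rho$ means that $v$ is uncovered. Then $E'(\emptyset)=1$, and $E'$ vanishes on non-matchings.

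For $w=(u,j)$ and $e=uv$ we have $L_w\delta_e=-(L_w\nu_u)\otimes\nu_v$. Grouping terms gives
$$L_wE'=-\sum_{\rho:\,u\notin\rho}(L_uE)(\rho)\;(L_w\nu_u)\otimes\bigotimes_{e\in\rho}\delta_e\otimes\bigotimes_{v\notin\rho,\,v\ne u}\nu_v.$$
A term can be nonzero at $\pi$ only if $|\rho|\ge\Delta$ and $|\pi|\ge2|\rho|+1$. So $E'$ has degree $2\Delta+1$. ∎

### C.3 Proof of Theorem 5.2

Part (a) combines Theorems 3.3(d) and 5.1.

For (b), take $H$ as in Lemma C.1, so that Theorem 5.1 produces instances with $\log N=O(\ell)$. Compose that theorem with the given reduction. The result is an $\mathbb F_q$-flow on a fixed finite set of nodes, depending on $f$ and $g$, with these properties:

- the edges at a node can be listed with $t$ queries;
- a designated node $v_0$ has net outflow $1$, after rescaling;
- any other unbalanced node yields a solution of Surplus$_q$ with $t$ more queries.

Here $t$ is at most a constant times the query cost of the given reduction. End-of-Line is a special case of such a flow.

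Suppose $4t+4\le2^\ell-1$, and let $E$ be the design of Lemma C.1. For each node $v$, let $\mathcal T_v$ be the decision tree that lists the edges at $v$. If $v\ne v_0$ is unbalanced, the tree goes on to compute a solution and verifies it with two queries. Its depth is at most $2t+2$.

For a branch $\beta$, let $\pi_\beta$ be the set of pairs $(i,j)$ for which it sees $f(i)=j$ or $g(j)=i$. Applying the design equations one query at a time gives
$$\sum_\beta E(\pi\cup\pi_\beta)=E(\pi)\qquad\text{whenever }|\pi|\le2t+2.\tag{1}$$
Let $\phi_\beta(v,u)$ be the net flow from $v$ to $u$ reported on a branch $\beta$ of $\mathcal T_v$. Put
$$\Phi(v,u)=\sum_\beta E(\pi_\beta)\,\phi_\beta(v,u).$$

Let $\beta'$ be a branch of $\mathcal T_u$. If $E(\pi_\beta\cup\pi_{\beta'})\ne0$, this union is a matching. Then some input follows both branches, so $\phi_\beta(v,u)=-\phi_{\beta'}(u,v)$. Expanding both $\Phi(v,u)$ and $\Phi(u,v)$ by (1) gives $\Phi(v,u)=-\Phi(u,v)$. Also $\Phi(v,v)=0$. Hence the sum of all the numbers $\Phi(v,u)$ is $0$.

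On the other hand, a branch with $E(\pi_\beta)\ne0$ sees a matching. It is therefore followed by some input and verifies no solution. So it reports net outflow $0$ if $v\ne v_0$, and $1$ if $v=v_0$. By (1), $\sum_u\Phi(v,u)=[v=v_0]$. The total is then $1$, a contradiction. Thus $t=\Omega(2^\ell)$. ∎
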